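\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A Short Proof of Uniform $L^2$ Estimates\\ in Perforated Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.~Shen's nontangential-maximal-function estimates for the $L^2$ Dirichlet, regularity, and Neumann problems in periodically perforated Lipschitz domains, uniform in the period and in the contrast. Besides the classical theory for non-oscillating coefficients, the proof uses one two-scale expansion and energy estimates. It needs no large-scale regularity theory, Green functions, or reverse H\"older inequalities.

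\medskip
\noindent{\it MR (2020) Subject Classification}: 35B27; 35J25.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the uniform boundary estimates obtained by Z.~Shen \cite{Shen-perf} for periodic equations of high contrast. We begin with the setting. Let $d\ge2$, and let $A$ be a real, symmetric, $\mathbb{Z}^d$-periodic matrix function with
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\mu|\xi|^2\quad\text{for }\xi\in\R^d,\qquad \|A\|_\infty\le\mu^{-1},
\end{equation}
where $\mu>0$. Let $\omega$ be a connected, unbounded, $\mathbb{Z}^d$-periodic open set. The components of its complement are the closures of bounded Lipschitz domains $F_k$, and
\begin{equation}\label{sep}
\inf_{k\ne j}\dist(F_k,F_j)>0.
\end{equation}
Put $F=\cup_kF_k$. Smoothness of $A$ is required only in $\omega$:
\begin{equation}\label{hol}
\|A\|_{C^{0,\sigma}(\omega)}\le M\quad\text{for some }\sigma\in(0,1).
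\end{equation}
Finally, $\Omega$ is a bounded Lipschitz domain whose boundary avoids the holes $\e F_k$:
\begin{equation}\label{kap}
\dist(\bO,\e F)\ge\kappa\e\quad\text{for some }\kappa\in(0,1).
\end{equation}
We write $\Omega^\e=\Omega\cap\e\omega$, and $p^\e(x)=p(x/\e)$ for periodic $p$. For $0\le\delta\le1$, let $A_\delta=A$ in $\overline\omega$ and $A_\delta=\delta^2A$ in $F$. The operator and its bilinear form are
$$
\cL_{\e,\delta}=-\dv(A^\e_\delta\nabla),\qquad a(u,\varphi)=\int_\Omega A_\delta^\e\nabla u\cdot\nabla\varphi\,dx.
$$
We call $u$ \emph{adapted} if $\dv(A^\e\nabla u)=0$ in every hole contained in $\Omega$. A \emph{solution} of $\cL_{\e,\delta}u=0$ is an adapted $u\in H^1_{\rm loc}(\Omega)$ with $a(u,\varphi)=0$ for all compactly supported $\varphi\in H^1(\Omega)$. For $\delta>0$ adaptedness is automatic. For $\delta=0$ it is the convention by which \cite{Shen-perf} continues $u$ from $\Omega^\e$ into the holes.

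For $\delta=1$, uniform regularity in smooth domains goes back to M.~Avellaneda and F.~Lin \cite{AL}. In Lipschitz domains, the Dirichlet problem was solved by B.~Dahlberg (see the appendix of \cite{KS-H}), and the regularity and Neumann problems by C.~Kenig and Z.~Shen \cite{KS-H,KS-L}. Recently Shen and J.~Zhuge \cite{SZ} obtained large-scale $L^p$ versions for measurable coefficients, again with $\delta=1$. They pass from Rellich estimates to a reverse H\"older inequality for harmonic measure, then to the Dirichlet problem, and then, through a difference operator, to the other two problems. For $\delta<1$, large-scale interior estimates were studied by B.~Russell \cite{Russell}, and the theorems below were proved in \cite{Shen-perf}. That proof follows the same order of steps. Because the ellipticity degenerates, it must first establish interior Lipschitz estimates, boundary H\"older estimates, Green function bounds, and reverse H\"older inequalities, all uniformly in $\delta$.

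The problems in question are
\begin{align}
\cL_{\e,\delta}u&=0\ \text{ in }\Omega,& u&=f\ \text{ on }\bO,\label{DP}\\
\cL_{\e,\delta}u&=0\ \text{ in }\Omega,& n\cdot A^\e\nabla u&=g\ \text{ on }\bO,\label{NP}
\end{align}
where $n$ is the outer unit normal. Fix a large aperture $C_0>1$ and set
$$
\rho(y)=\dist(y,\bO),\qquad B_y=B(y,\rho(y)/4),\qquad \Gamma(z)=\{y\in\Omega:|y-z|<C_0\rho(y)\}.
$$
Nontangential limits at $z\in\bO$ are taken within $\Gamma(z)$, and
\begin{equation}\label{N}
N(h)(z)=\sup_{y\in\Gamma(z)}\Big(\fint_{B_y}|h|^2\Big)^{1/2}.
\end{equation}
As in \cite{Shen-perf}, $\|f\|_{H^1(\bO)}=\|\nabla_{\tan}f\|_{L^2(\bO)}+(\diam\Omega)^{-1}\|f\|_{L^2(\bO)}$.

In the next three theorems we assume \eqref{ell}--\eqref{kap}, $0<\e\le1$, and $0\le\delta\le1$. The constant $C$ depends only on $d$, $\mu$, $(M,\sigma)$, $\omega$, $\kappa$, and the Lipschitz character of $\Omega$, in terms of which $C_0$ is chosen.

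\begin{thm}\label{T1}
For each $f\in L^2(\bO)$, exactly one solution $u$ of $\cL_{\e,\delta}u=0$ in $\Omega$ has $N(u)\in L^2(\bO)$ and tends to $f$ nontangentially a.e. It satisfies
\begin{equation}\label{D-est}
\|N(u)\|_{L^2(\bO)}\le C\|f\|_{L^2(\bO)}.
\end{equation}
\end{thm}

\begin{thm}\label{T2}
If $f\in H^1(\bO)$ and $u\in H^1(\Omega)$ is the weak solution of \eqref{DP}, then
$$
\|N(\nabla u)\|_{L^2(\bO)}\le C\|f\|_{H^1(\bO)}.
$$
\end{thm}

\begin{thm}\label{T3}
If $g\in L^2(\bO)$ has mean zero and $u\in H^1(\Omega)$ is a weak solution of \eqref{NP}, then
$$
\|N(\nabla u)\|_{L^2(\bO)}\le C\|g\|_{L^2(\bO)}.
$$
\end{thm}

\begin{remark}
Apart from textbook facts, the only result we quote is Theorem \ref{classical}, the $L^2$ theory for non-oscillating H\"older coefficients. It is also taken as known in \cite{Shen-perf}. No result on homogenization is assumed, and $\delta=0$ needs no separate treatment.
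\end{remark}

\begin{remark}
The longer arguments of \cite{Shen-perf,SZ} give further information that we do not recover, such as Dirichlet estimates for some exponents $p<2$.
\end{remark}

The proof rests on an elementary observation. Let $N_{\ge r}$ be the part of $N$ that comes from points with $\rho(y)\ge r$. If $r\approx\e$, then for an \emph{arbitrary} function $h$,
\begin{equation}\label{key}
\|N_{\ge r}(h)\|_{L^2(\bO)}\le C\e^{-1/2}\|h\|_{L^2(\Omega)}.
\end{equation}
Thus an error of size $\e^{1/2}$ in $L^2(\Omega)$ is harmless, whether or not it solves an equation. This is exactly the size of the error in the two-scale expansion of $\nabla u$, so Theorems \ref{T2} and \ref{T3} follow directly, without Theorem \ref{T1}.

For Theorem \ref{T1} we do not compare $u$ with the homogenized solution having the same data, since $f$ may oscillate at scale $\e$. We modify $u$ in a layer of width $\kappa\e$ to obtain $U\in H^1_0(\Omega)$ with $\|\nabla U\|_{L^2(\Omega)}\le C\e^{-1/2}\|f\|_{L^2(\bO)}$. We then show that the orthogonal projection $v$ of $U$ onto the solutions of the homogenized equation satisfies
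$$
\|U-v\|_{L^2(\Omega)}\le C\e\|\nabla U\|_{L^2(\Omega)}\le C\e^{1/2}\|f\|_{L^2(\bO)}.
$$
So \eqref{key} applies again.

Several ingredients are borrowed. The separation of the scales below and above $\e$ comes from \cite{KS-H,KS-L}. The correctors are standard \cite{JKO}, and the smoothed expansion goes back to V.~Zhikov and S.~Pastukhova \cite{ZP}. Lemma \ref{two-scale} and Theorem \ref{rate-H1} are essentially in \cite[Sections 3 and 7]{Shen-perf}, following \cite{Shen-APDE}. There they serve to estimate $\nabla u$ in the boundary layer; we prove them again and use them in all of $\Omega$. Theorem \ref{rate-L2} combines Tartar's oscillating test functions \cite{MT} with Weyl's method of projection \cite{Weyl}. Lemma \ref{layer} is a variant of the known duality between the regularity and Dirichlet problems \cite{KP}. Our contribution is the reduction through \eqref{key}, together with the approximation that makes it available for $L^2$ Dirichlet data.

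\section{Preliminaries}

The three estimates are invariant under dilation, so we take $\diam\Omega=1$ and allow every $\e>0$. Constants $C,c>0$ have the dependence stated before Theorem \ref{T1}. For $t>0$ let
$$
\Sigma_t=\{x\in\Omega:\rho(x)<t\},\qquad \eta_t=\min\{(\rho/t-1)_+,1\}\ \text{ in }\Omega.
$$
Thus $\eta_t=0$ in $\Sigma_t$, $\eta_t=1$ in $\Omega\setminus\Sigma_{2t}$, and $|\nabla\eta_t|\le1/t$. By \eqref{kap}, $\Sigma_{\kappa\e}\subset\Omega^\e$. Repeated indices are summed.

\subsection{Nontangential maximal functions}

Let $N_{<t}$ and $N_{\ge t}$ be defined by \eqref{N} with the restrictions $\rho(y)<t$ and $\rho(y)\ge t$. For continuous $h$, let $h^*(z)$ and $h_t^*(z)$ be the suprema of $|h|$ over $\Gamma(z)$ and $\Gamma(z)\cap\Sigma_t$. We recall four standard inequalities, valid for all $t>0$:
\begin{align}
\|h\|_{L^2(\Sigma_t)}&\le Ct^{1/2}\|h\|_{L^2(\bO)}+Ct\|\nabla h\|_{L^2(\Sigma_{Ct})}\qquad(h\in H^1(\Omega)),\label{P}\\
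\|h\|_{L^2(\Sigma_t)}&\le Ct^{1/2}\|h_t^*\|_{L^2(\bO)},\label{F1}\\
\|h/\rho\|_{L^2(\Omega\setminus\Sigma_t)}&\le Ct^{-1/2}\|h^*\|_{L^2(\bO)},\label{F2}\\
\|h\|_{L^2(\Sigma_t)}&\le Ct^{1/2}\|N_{<t}(h)\|_{L^2(\bO)}.\label{F3}
\end{align}
The first comes from integration along vertical segments in graph coordinates. The set $\{z\in\bO:y\in\Gamma(z)\}$ has surface measure at least $c\rho(y)^{d-1}$, so Fubini's theorem gives
$$
\int_\Omega |h|^2\,dy\le C\int_{\bO}\int_{\Gamma(z)}|h(y)|^2|y-z|^{1-d}\,dy\,dS(z).
$$
Applied to $h1_{\Sigma_t}$ and to $\rho^{-1}h1_{\Omega\setminus\Sigma_t}$, this yields \eqref{F1} and \eqref{F2}. For \eqref{F3}, apply \eqref{F1} to $y\mapsto(\fint_{B_y}|h|^2)^{1/2}$, and note that $\int_{\Sigma_t}|h|^2\le C\int_{\Sigma_t}\fint_{B_y}|h|^2\,dy$.

For $z\in\bO$ define
$$
\cM(h)(z)=\sup_{t\ge\e}\Big(t^{-d}\int_{B(z,t)\cap\Omega}|h|^2\Big)^{1/2}.
$$
If $y\in\Gamma(z)$ and $\rho(y)\ge c\e$, then $B_y\subset B(z,t)$ for some $t$ with $\e\le t\le C\rho(y)$. Hence
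\begin{equation}\label{NM}
N_{\ge c\e}(h)\le C\cM(h),
\end{equation}
and the next lemma contains \eqref{key}.

\begin{lemma}\label{max}
For every $h\in L^2(\Omega)$, $\ \|\cM(h)\|_{L^2(\bO)}\le C\e^{-1/2}\|h\|_{L^2(\Omega)}$.
\end{lemma}

\begin{proof}
If $t\ge\e$ and $|x-z|<t$, then $\e+|x-z|\le2t$. Therefore
$$
\cM(h)(z)^2\le2^d\int_\Omega\frac{|h(x)|^2\,dx}{(\e+|x-z|)^d}.
$$
Integrate in $z$. Since a ball of radius $t$ meets $\bO$ in surface measure at most $Ct^{d-1}$, we have $\int_{\bO}(\e+|x-z|)^{-d}\,dS(z)\le C/\e$.
\end{proof}

\subsection{Extension into the holes}

There are finitely many $F_k$ modulo $\mathbb{Z}^d$, and each $\partial F_k$ is connected because $\omega$ is. Choose, periodically, disjoint neighborhoods $\widetilde F_k$ of $\overline{F_k}$ that lie within distance $\kappa/2$ of $F_k$, such that each collar $\widetilde F_k\setminus\overline{F_k}$ is a connected Lipschitz domain. Fix $\ell\ge\max_k\diam\widetilde F_k$. If $\e F_k$ meets $\Omega$, then $\e\widetilde F_k\subset\Omega$ by \eqref{kap}.

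Suppose $u\in H^1(\widetilde F_k)$ and $\dv(A\nabla u)=0$ in $F_k$. By the Sobolev extension theorem and Poincar\'e's inequality, the restriction of $u$ to the collar has an extension to $\widetilde F_k$ with comparable Dirichlet integral. Since $u$ minimizes the $A$-energy in $F_k$ for its boundary values,
\begin{equation}\label{hole}
\int_{F_k}|\nabla u|^2\le C\int_{\widetilde F_k\setminus F_k}|\nabla u|^2.
\end{equation}
Rescaling and summing over the holes, we find that every adapted $u\in H^1(\Omega)$ satisfies
\begin{align}
\int_\Omega|\nabla u|^2&\le C\,a(u,u),\label{coer}\\
\int_{B(y,t)}|\nabla u|^2&\le C\int_{B(y,t+\ell\e)\cap\Omega^\e}|\nabla u|^2\qquad\text{if }B(y,t)\subset\Omega.\label{ball}
\end{align}
For $w\in H^1(\Omega)$, let $Pw$ be the adapted function in $H^1(\Omega)$ that equals $w$ in $\Omega^\e$. The difference $w-Pw$ vanishes outside the holes, so
\begin{equation}\label{orth}
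a(w,\varphi)=a(Pw,\varphi)\qquad\text{for every adapted }\varphi\in H^1(\Omega).
\end{equation}
In particular $P$ does not increase the energy. By \eqref{coer} and \eqref{orth}, the Lax--Milgram theorem in the space of adapted functions produces the weak solutions of \eqref{DP} and \eqref{NP} for all $0\le\delta\le1$.

\subsection{Correctors and the homogenized operator}

Here $\e=1$, $Y=[0,1]^d$, and adaptedness refers to all the $F_k$. Summing \eqref{hole} over the holes modulo $\mathbb{Z}^d$ gives
\begin{equation}\label{coer-Y}
\int_Y|\nabla u|^2\le C\int_YA_\delta\nabla u\cdot\nabla u
\end{equation}
for adapted $u$ with periodic gradient. Hence the right side has a minimizer $y_j+\chi_j$ among adapted functions of this form, with $\chi_j$ periodic and of mean zero. As $P$ does not increase the energy, it is also a minimizer without the constraint of adaptedness. So $\dv(A_\delta\nabla(y_j+\chi_j))=0$, and the minimum is at most $\mu^{-1}$.

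Let $\Phi$ be the matrix with columns $e_j+\nabla\chi_j$, and put
$$
\widehat A=\int_YA_\delta\Phi=\int_Y\Phi^TA_\delta\Phi,\qquad \cL_0=-\dv(\widehat A\nabla),\qquad a_0(v,\varphi)=\int_\Omega\widehat A\nabla v\cdot\nabla\varphi.
$$
The matrix $\widehat A$ is symmetric. By Jensen's inequality and \eqref{coer-Y},
$$
|\xi|^2\le\int_Y|\Phi\xi|^2\le C\,\widehat A\xi\cdot\xi\le C|\xi|^2.
$$
Thus $\cL_0$ is elliptic and $\|\chi\|_{H^1(Y)}\le C$, uniformly in $\delta$.

The columns of $b=A_\delta\Phi-\widehat A$ are divergence free and have mean zero. Take periodic solutions of $\Delta f_{ij}=b_{ij}$ and set $\theta_{kij}=\partial_kf_{ij}-\partial_if_{kj}$. The function $\partial_kf_{kj}$ is periodic and harmonic, hence constant. It follows that
\begin{equation}\label{flux}
b_{ij}=\partial_k\theta_{kij},\qquad\theta_{kij}=-\theta_{ikj},\qquad\|\theta\|_{H^1(Y)}\le C.
\end{equation}

\subsection{Small-scale estimates}

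The following classical theorem involves neither periodicity nor holes.

\begin{thm}\label{classical}
Let $D$ be a bounded Lipschitz domain. Let $\mathcal A$ be symmetric, satisfy \eqref{ell}, and obey $|\mathcal A(x)-\mathcal A(y)|\le M(|x-y|/\diam D)^\sigma$ in $D$. If $u\in H^1(D)$ and $\dv(\mathcal A\nabla u)=0$ in $D$, then
\begin{gather*}
\|N(u)\|_{L^2(\partial D)}\le C\|u\|_{L^2(\partial D)},\\
\|N(\nabla u)\|_{L^2(\partial D)}\le C\min\big\{\|u\|_{H^1(\partial D)},\ \|n\cdot\mathcal A\nabla u\|_{L^2(\partial D)}\big\}.
\end{gather*}
Here $N$ is formed in $D$ with any fixed aperture, and $C$ depends only on $d,\mu,M,\sigma$, the aperture, and the Lipschitz character of $D$.
\end{thm}

For constant $\mathcal A$ see \cite{Dahlberg,JK,Verchota}. For H\"older continuous $\mathcal A$ see \cite{Kenig,MiT}, and the small-scale part of \cite{KS-L} for the dependence of the constant. We use the theorem for $\cL_0$, and for $\cL_{\e,\delta}$ in the following localized form.

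\begin{lemma}\label{local}
There is $c_0>0$ with the following property. If $0<s\le\kappa\e$, $u\in H^1(\Omega)$, and $\dv(A^\e\nabla u)=0$ in $\Sigma_s$, then
\begin{align}
\|N_{<c_0s}(u)\|_{L^2(\bO)}&\le C\|u\|_{L^2(\bO)}+Cs^{-1/2}\|u\|_{L^2(\Sigma_s)},\label{loc-D}\\
\|N_{<c_0s}(\nabla u)\|_{L^2(\bO)}&\le CK+Cs^{-1/2}\|\nabla u\|_{L^2(\Sigma_s)},\label{loc-R}
\end{align}
where $K$ is either $\|u\|_{H^1(\bO)}$ or $\|n\cdot A^\e\nabla u\|_{L^2(\bO)}$.
\end{lemma}

\begin{proof}
By \eqref{hol}, $A^\e$ satisfies the hypotheses of Theorem \ref{classical} in every subdomain of $\Sigma_s$ of diameter at most $s$. If $s\ge1$, this applies to $\Omega$ itself.

Let $s<1$ and $z\in\bO$. Take coordinates centered at $z$ in which $\Omega$ is locally $\{x_d>\gamma(x')\}$, with $|\nabla\gamma|\le L$. For a small $c_1$ and $c_1s<t<2c_1s$, the cylinders
$$
Z_t=\{|x'|<t,\ \gamma(x')<x_d<(L+1)t\}
$$
lie in $\Sigma_s\cap B(z,s/2)$ and have uniform Lipschitz character. If $c_0$ is small compared with $c_1$, then on $\bO\cap B(z,c_0s)$ the maximal function $N_{<c_0s}$ is dominated by that of $Z_t$. For a.e.\ $t$, the data of $u$ on $\partial Z_t\cap\Omega$ are given by the restrictions of $u$ and $\nabla u$, and Theorem \ref{classical} applies in $Z_t$. Square its estimates and average in $t$. For \eqref{loc-D} this gives
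$$
\int_{\bO\cap B(z,c_0s)}N_{<c_0s}(u)^2\,dS\le C\int_{\bO\cap B(z,s)}|u|^2\,dS+\frac Cs\int_{\Sigma_s\cap B(z,s)}|u|^2\,dx.
$$
The same inequality holds for $\nabla u$, with $n\cdot A^\e\nabla u$ or $\nabla_{\tan}u$ in the boundary integral on the right. In the latter case one first subtracts from $u$ its mean on $\partial Z_t$ and uses Poincar\'e's inequality there. Now sum over a cover of $\bO$ by balls $B(z,c_0s)$ with bounded overlap.
\end{proof}

\begin{remark}
Some references for Theorem \ref{classical} assume that $d\ge3$ or that $\partial D$ is connected. Neither restriction matters. For $s<1$ the proof above uses only cylinders, and its local inequalities pass from $d=3$ to $d=2$ by adding a dummy variable. For general $D$ of diameter one, the theorem then follows from these inequalities with $s=1/2$, the energy estimate, and the proof of Lemma \ref{layer}, which does not use periodicity when there are no holes.
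\end{remark}

\section{Convergence rates}

Fix a nonnegative $\zeta\in C_0^\infty(B(0,1))$ with integral one, and let $\zeta_\e=\e^{-d}\zeta(\cdot/\e)$. For $\psi\in H^1(\Omega)\cap H^2_{\rm loc}(\Omega)$ define
\begin{gather*}
G=G_\psi=\zeta_\e*(\eta_{3\e}\nabla\psi),\qquad T\psi=\psi+\e\chi_j^\e G_j,\\
E(\psi)=\|\nabla\psi\|_{L^2(\Sigma_{6\e})}+\e\|\nabla^2\psi\|_{L^2(\Omega\setminus\Sigma_{3\e})},
\end{gather*}
where $\eta_{3\e}\nabla\psi$ is extended by zero. Then $G$ is smooth and compactly supported in $\Omega$. In $\Sigma_{2\e}$ we have $G=0$ and $T\psi=\psi$.

\begin{lemma}\label{two-scale}
For every $\varphi\in H^1(\Omega)$,
\begin{align}
\|\nabla T\psi-\Phi^\e G\|_{L^2(\Omega)}&\le CE(\psi),\label{ts1}\\
|a(T\psi,\varphi)-a_0(\psi,\varphi)|&\le CE(\psi)\|\nabla\varphi\|_{L^2(\Omega)}.\label{ts2}
\end{align}
\end{lemma}

\begin{proof}
Let $W=\eta_{3\e}\nabla\psi$; norms are in $L^2(\Omega)$ unless indicated. We have $\|\nabla\psi-W\|+\e\|\nabla W\|\le CE(\psi)$ and $\|W-G\|\le C\e\|\nabla W\|$. Also $|\nabla G(x)|^2\le C\fint_{B(x,\e)}|\nabla W|^2$, so Fubini's theorem gives $\|p^\e\nabla G\|\le C\|p\|_{L^2(Y)}\|\nabla W\|$ for periodic $p$. Consequently
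\begin{equation}\label{small}
\|\nabla\psi-G\|+\e\|\chi^\e\nabla G\|+\e\|\theta^\e\nabla G\|\le CE(\psi).
\end{equation}
Since $\nabla T\psi-\Phi^\e G=\nabla\psi-G+\e\chi_j^\e\nabla G_j$, this proves \eqref{ts1}. Next,
$$
A_\delta^\e\nabla T\psi-\widehat A\nabla\psi=b^\e G+A_\delta^\e(\nabla T\psi-\Phi^\e G)+\widehat A(G-\nabla\psi).
$$
The last two terms have norm at most $CE(\psi)$. For the first, \eqref{flux} gives
$$
b_{ij}^\e G_j=\e\,\partial_k(\theta^\e_{kij}G_j)-\e\,\theta_{kij}^\e\partial_kG_j.
$$
By skew-symmetry, the first term on the right is a divergence-free field with compact support in $\Omega$, so it is orthogonal to $\nabla\varphi$. The second is bounded in \eqref{small}.
\end{proof}

We use the lemma twice: with $\psi$ a homogenized solution, and with $\psi$ a test function.

\begin{thm}\label{rate-H1}
Let $u$ be as in Theorem \ref{T2} or \ref{T3}, and let $K=\|f\|_{H^1(\bO)}$ or $K=\|g\|_{L^2(\bO)}$ accordingly. Let $v\in H^1(\Omega)$ solve $\cL_0v=0$ with $v=f$, respectively $n\cdot\widehat A\nabla v=g$, on $\bO$. Then
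$$
\|\nabla u-\Phi^\e G_v\|_{L^2(\Omega^\e)}\le C\e^{1/2}K.
$$
\end{thm}

\begin{proof}
Interior estimates give $(\rho\nabla^2v)^*\le CN(\nabla v)$. By \eqref{F2}, \eqref{F3}, and Theorem \ref{classical},
$$
E(v)\le C\e^{1/2}\|N(\nabla v)\|_{L^2(\bO)}\le C\e^{1/2}K.
$$
Let $X=H_0^1(\Omega)$ in the first case and $X=H^1(\Omega)$ in the second. Then $a(u,\varphi)=a_0(v,\varphi)$ for $\varphi\in X$, and both $w=u-Tv$ and $Pw$ belong to $X$. By \eqref{coer}, \eqref{orth}, and \eqref{ts2},
$$
c\|\nabla Pw\|^2_{L^2(\Omega)}\le a(w,Pw)=a_0(v,Pw)-a(Tv,Pw)\le CE(v)\|\nabla Pw\|_{L^2(\Omega)}.
$$
As $Pw=w$ in $\Omega^\e$, we get $\|\nabla w\|_{L^2(\Omega^\e)}\le CE(v)$. Combine this with \eqref{ts1}.
\end{proof}

\begin{thm}\label{rate-L2}
Let $U\in H^1(\Omega)$, and suppose that $a(U,\varphi)=0$ for all $\varphi\in H^1(\Omega)$ that vanish in $\Sigma_\e$. Then there is $v\in C^\infty(\Omega)$ with $\cL_0v=0$ in $\Omega$ and
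$$
\|U-v\|_{L^2(\Omega)}\le C\e\|\nabla U\|_{L^2(\Omega)}.
$$
\end{thm}

\begin{proof}
All norms are in $L^2(\Omega)$. Let $\psi\in C_0^\infty(\Omega)$. Both $\psi$ and $\nabla\psi$ vanish on $\bO$, so \eqref{P} and Plancherel's theorem give
$$
E(\psi)+\|\nabla((1-\eta_\e)\psi)\|\le C\e\|\nabla^2\psi\|\le C\e\|\cL_0\psi\|.
$$
We have $T\psi=\eta_\e T\psi+(1-\eta_\e)\psi$, and $a(\eta_\e T\psi,U)=0$ by hypothesis. Hence, by \eqref{ts2},
\begin{equation}\label{dual}
\Big|\int_\Omega U\,\cL_0\psi\Big|=|a_0(\psi,U)|\le|a((1-\eta_\e)\psi,U)|+CE(\psi)\|\nabla U\|\le C\e\|\nabla U\|\,\|\cL_0\psi\|.
\end{equation}
Let $h$ be the orthogonal projection of $U$ onto the closure of $\cL_0(C_0^\infty(\Omega))$ in $L^2(\Omega)$. Letting $\cL_0\psi\to h$ in \eqref{dual} gives $\|h\|\le C\e\|\nabla U\|$. The function $v=U-h$ is orthogonal to every $\cL_0\psi$, so it is a smooth solution of $\cL_0v=0$ by Weyl's lemma.
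\end{proof}

\section{Boundary layer estimates}

In this section we remove the boundary values of a solution at a controlled cost in energy. Put
$$
m(u)=\limsup_{t\to0}\,t^{-1/2}\|u\|_{L^2(\Sigma_t)}.
$$
By \eqref{P}, $m(u)\le C\|u\|_{L^2(\bO)}$ when $u\in H^1(\Omega)$.

\begin{lemma}\label{layer}
Let $u\in H^1_{\rm loc}(\Omega)$ be a solution of $\cL_{\e,\delta}u=0$ with $m(u)<\infty$. For each $0<s\le\kappa\e$ there is $U_s\in H_0^1(\Omega)$ such that $U_s=u$ in $\Omega\setminus\Sigma_s$ and
\begin{equation}\label{lay1}
\|\nabla U_s\|_{L^2(\Omega)}\le Cs^{-1/2}m(u).
\end{equation}
Moreover,
\begin{equation}\label{lay2}
\|u\|_{L^2(\Sigma_{\kappa\e})}\le C\e^{1/2}m(u).
\end{equation}
\end{lemma}

\begin{proof}
The open set $\Sigma_s$ meets no hole. Let $U=U_s\in\eta_{s/4}u+H_0^1(\Sigma_s)$ be the Lax--Milgram solution of $\dv(A^\e\nabla U)=0$ in $\Sigma_s$. Then $U\in H_0^1(\Omega)$, $U=u$ outside $\Sigma_s$, and $U$ is adapted. By \eqref{loc-R} with zero Dirichlet data,
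$$
J:=\|N_{<c_0s}(\nabla U)\|_{L^2(\bO)}\le Cs^{-1/2}\|\nabla U\|_{L^2(\Omega)}.
$$
Let $t$ be small compared with $s$. Then $\eta_tU$ has compact support in $\Omega$, and $\eta_t(u-U)\in H_0^1(\Sigma_s)$. Thus $a(u,\eta_tU)=0$ and $a(U,\eta_t(u-U))=0$. Subtracting these identities and using the symmetry of $A$, we obtain
\begin{equation}\label{green}
\int_\Omega\eta_tA_\delta^\e\nabla U\cdot\nabla U=\int_{\Sigma_{2t}\setminus\Sigma_t}\big\{(u-U)A^\e\nabla U-UA^\e\nabla u\big\}\cdot\nabla\eta_t.
\end{equation}
By \eqref{F3}, \eqref{P}, and the usual Caccioppoli inequality in $\Sigma_s$, respectively,
$$
\|\nabla U\|_{L^2(\Sigma_{2t})}\le Ct^{1/2}J,\qquad\|U\|_{L^2(\Sigma_{2t})}\le Ct^{3/2}J,\qquad\|\nabla u\|_{L^2(\Sigma_{2t}\setminus\Sigma_t)}\le\frac Ct\|u\|_{L^2(\Sigma_{3t})}.
$$
So the right side of \eqref{green} is at most $CJt^{-1/2}\|u\|_{L^2(\Sigma_{3t})}+CtJ^2$. Let $t\to0$ and use \eqref{coer}:
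$$
c\|\nabla U\|^2_{L^2(\Omega)}\le a(U,U)\le CJ\,m(u)\le Cs^{-1/2}m(u)\|\nabla U\|_{L^2(\Omega)}.
$$
This proves \eqref{lay1}. By \eqref{P} and \eqref{lay1},
$$
\|u\|_{L^2(\Sigma_{2s}\setminus\Sigma_s)}\le\|U_s\|_{L^2(\Sigma_{2s})}\le Cs^{1/2}m(u).
$$
Summation over $s=2^{-j}\kappa\e$, $j\ge1$, gives \eqref{lay2}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The function $v$ of Theorem \ref{rate-L2} need not have boundary values. Away from $\bO$ we can dominate it by a solution that does.

\begin{lemma}\label{major}
Let $v\in L^2(\Omega)$ and $\cL_0v=0$ in $\Omega$. There is $V\ge0$ in $\Omega$ such that $|v|\le CV$ in $\Omega\setminus\Sigma_\e$ and
$$
\|N(V)\|_{L^2(\bO)}\le C\e^{-1/2}\|v\|_{L^2(\Sigma_{4\e})}.
$$
\end{lemma}

\begin{proof}
Let $V\in H^1(\Omega)\cap C(\overline\Omega)$ solve $\cL_0V=0$ with the nonnegative Lipschitz data
$$
q(z)=\e^{-d}\int_\Omega\big(4-|x-z|/\e\big)_+|v(x)|\,dx,\qquad z\in\bO.
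$$
Since $q\le C\cM(v1_{\Sigma_{4\e}})$, the bound for $N(V)$ follows from Theorem \ref{classical} and Lemma \ref{max}.

Suppose $\rho(y)=\e$. Let $\hat y\in\bO$ be nearest to $y$, and let $\Delta=\bO\cap B(\hat y,\e)$. For $z\in\Delta$ we have $B(y,\e)\subset\Omega\cap B(z,3\e)$, so the mean value inequality gives $|v(y)|\le Cq(z)$. The $\cL_0$-harmonic measure of $\Delta$ at $y$ is at least $c$, by an exterior cone barrier and Harnack's inequality (see \cite[Section 1.3]{Kenig}). Hence $V(y)\ge c\inf_\Delta q\ge c|v(y)|$. The maximum principle in $\{x\in\Omega:\rho(x)>\e\}$, applied to $CV\pm v$, finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
We first prove \eqref{D-est} for a solution $u\in H^1(\Omega)$ with trace $f$. In this case $m(u)\le C\|f\|_{L^2(\bO)}$. Let $r=c_0\kappa\e$. By \eqref{loc-D} and \eqref{lay2},
\begin{equation}\label{near}
\|N_{<r}(u)\|_{L^2(\bO)}\le C\|f\|_{L^2(\bO)}.
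\end{equation}
The function $U=U_{\kappa\e}$ of Lemma \ref{layer} equals $u$ outside $\Sigma_{\kappa\e}$, so Theorem \ref{rate-L2} applies to it and provides $v$. By that theorem, \eqref{P}, and Lemma \ref{layer},
$$
\|U-v\|_{L^2(\Omega)}+\|U\|_{L^2(\Sigma_{4\e})}+\|u\|_{L^2(\Sigma_{\kappa\e})}\le C\e^{1/2}\|f\|_{L^2(\bO)}.
$$
It follows that
\begin{equation}\label{uv}
\|u-v\|_{L^2(\Omega)}+\|v\|_{L^2(\Sigma_{4\e})}\le C\e^{1/2}\|f\|_{L^2(\bO)}.
\end{equation}
Take $V$ from Lemma \ref{major} and put $h=|u-v|+|v|1_{\Sigma_\e}$. Then $|u|\le CV+h$ in $\Omega$, and by \eqref{NM},
$$
N(u)\le N_{<r}(u)+CN(V)+C\cM(h).
$$
Now \eqref{D-est} follows from \eqref{near}, \eqref{uv}, and Lemmas \ref{major} and \ref{max}.

It remains to settle existence and uniqueness for $f\in L^2(\bO)$. The equation is uniformly elliptic in $\Sigma_{\kappa\e}$, so local boundedness gives, for every solution $w$,
\begin{equation}\label{bdd}
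w_t^*\le CN(w)\qquad\text{if }t\le\kappa\e/2.
\end{equation}
Choose Lipschitz functions $f_j\to f$ in $L^2(\bO)$, and let $u_j\in H^1(\Omega)$ be the corresponding solutions. They are continuous near $\bO$ and up to it, by the De Giorgi--Nash theorem. By \eqref{lay1} for $u_j-u_k$, they converge in $H^1_{\rm loc}(\Omega)$ to a solution $u$. By Fatou's lemma, $u$ satisfies \eqref{D-est} and $\|N(u-u_j)\|_{L^2(\bO)}\le C\|f-f_j\|_{L^2(\bO)}$. By \eqref{bdd},
$$
\limsup_{\Gamma(z)\ni y\to z}|u(y)-f(z)|\le CN(u-u_j)(z)+|f_j(z)-f(z)|.
$$
The right side tends to zero in $L^2(\bO)$, so $u\to f$ nontangentially a.e.

Finally, let $w$ be a solution with $N(w)\in L^2(\bO)$ and nontangential limit zero a.e. By \eqref{bdd} and dominated convergence, $\|w_t^*\|_{L^2(\bO)}\to0$ as $t\to0$. Thus $m(w)=0$ by \eqref{F1}. Lemma \ref{layer} then gives $w=0$ outside $\Sigma_s$ for all small $s$, so $w=0$.
\end{proof}

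\section{Proof of Theorems \ref{T2} and \ref{T3}}

Let $K$ and $v$ be as in Theorem \ref{rate-H1}, let $G=G_v$ and $r=c_0\kappa\e$, and put
$$
R=(\nabla u-\Phi^\e G)1_{\Omega^\e},\qquad\text{so that}\qquad\|R\|_{L^2(\Omega)}\le C\e^{1/2}K.
$$
In $\Sigma_{\kappa\e}$ we have $R=\nabla u$. Hence \eqref{loc-R} gives
\begin{equation}\label{near2}
\|N_{<r}(\nabla u)\|_{L^2(\bO)}\le CK.
\end{equation}

Now let $z\in\bO$ and $y\in\Gamma(z)$ with $\rho(y)\ge r$. The ball $B'=B(y,\rho(y)/4+\ell\e)$ has radius comparable to $\rho(y)$ and lies in $B(z,C\rho(y))$. The values of $G$ in $B'$ involve $\nabla v(x)$ only at points $x\in\Omega$ with
$$
\rho(x)\ge3\e\qquad\text{and}\qquad|x-y|<\rho(y)/4+(\ell+1)\e.
$$
At such points $\rho(y)\le C\rho(x)$, and therefore $|x-z|<C_1\rho(x)$ for a fixed $C_1$. Let $N'$ denote \eqref{N} with aperture $C_1$. The mean value inequality for $\nabla v$ shows that $|G|\le CN'(\nabla v)(z)$ in $B'$. By periodicity, $\fint_{B'}|\Phi^\e|^2\le C$, since the radius of $B'$ is at least $c\e$. Thus \eqref{ball} yields
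$$
\fint_{B_y}|\nabla u|^2\le\frac C{\rho(y)^d}\int_{B'\cap\Omega^\e}\big(|\Phi^\e G|^2+|R|^2\big)\le CN'(\nabla v)(z)^2+C\cM(R)(z)^2.
$$
Take the supremum over $y$. By Theorem \ref{classical} for $\cL_0$ and Lemma \ref{max},
$$
\|N_{\ge r}(\nabla u)\|_{L^2(\bO)}\le CK+C\e^{-1/2}\|R\|_{L^2(\Omega)}\le CK.
$$
Together with \eqref{near2}, this proves both theorems. \qed

\end{document}
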